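\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Compactness of affine groups]{On the compactness of the affine group of an analytic connection on a sphere, and related results}
\author{Claude}
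\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real-analytic affine connection on a sphere has a compact automorphism group. No invariant volume, completeness or symmetry of the connection is assumed. The same holds on all simply connected rational homology spheres, and on all closed simply connected manifolds without a locally free circle action. It follows that analytic connections with non-compact automorphism group exist on closed simply connected manifolds exactly in the dimensions $n\ge5$. We also solve the corresponding problem for analytic pseudo-Riemannian metrics: a non-compact isometry group occurs in signature $(p,q)$ if and only if $p,q\ge2$ and $p+q\ge9$. Thus D'Ambra's compactness theorem holds in every signature up to dimension eight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a geometric structure on a closed manifold can have a non-compact automorphism group is a basic question in the theory of transformation groups. The classification of such structures is the programme proposed by D'Ambra and Gromov in \cite{DG}. The sphere is a natural test case. Its Riemannian metrics have compact isometry groups, whereas its standard conformal and projective structures have non-compact simple groups of automorphisms. Affine connections lie between metrics and projective structures. In this paper we decide, for real-analytic connections, whether a sphere can carry one with a non-compact affine group. We also find all the dimensions, and for metrics all the signatures, in which non-compactness is possible on a closed simply connected manifold.

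We begin with what is known. Gromov \cite[\S\S3.5, 3.7]{Gromov} proved that the automorphism group of an analytic connection on a closed simply connected manifold has finitely many components. He also proved that, \emph{if the group preserves a volume}, then its orbits are compact and it has a cocompact abelian normal subgroup. D'Ambra \cite{DAmbra} used this to show that closed simply connected analytic Lorentzian manifolds have compact isometry groups. She also constructed a metric of signature $(2,7)$ on $S^3\times S^3\times S^3$ for which compactness fails. Melnick and Pecastaing \cite{MP} extended her theorem to Lorentzian conformal groups. Baues, Globke and Zeghib \cite[Theorem~H]{BGZ} proved compactness for simply connected \emph{homogeneous} pseudo-Riemannian manifolds of finite volume and index at most two. Rigid structures without an invariant volume were studied by Nevo and Zimmer \cite{NZ}, for actions of semisimple groups.

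These results leave two questions which, to our knowledge, have not been answered. The first concerns connections without an invariant volume, on spheres to begin with. The second is whether D'Ambra's example has the smallest possible dimension. The volume hypothesis in Gromov's theorem cannot simply be dropped: $\mathrm{SL}(3,\R)$ acts on $S^2\times S^3$ preserving an analytic torsion-free connection (Proposition~\ref{prop:example}). Compactness on spheres must therefore come from an argument that allows dissipative dynamics and that distinguishes $S^5$ from $S^2\times S^3$.
\smallskip

Our main result (Theorem~\ref{thm:main}) concerns a closed manifold with finite fundamental group and an analytic connection with non-compact affine group. It states that the universal cover admits a locally free circle action, and that it is not a rational homology sphere. Together with the examples, this gives the following (Corollary~\ref{cor:applications}):
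\begin{itemize}
\item every analytic connection on $S^n$, $n\ge2$, has a compact affine group;
\item a simply connected product of spheres has an analytic connection with non-compact affine group if and only if there are at least two factors and one of them is odd-dimensional;
\item closed simply connected examples exist in dimension $n$ if and only if $n\ge5$.
\end{itemize}

The proof starts, in Section~\ref{sec:groups}, from the extension theorem for local Killing fields \cite{Nomizu,Amores,HJP} and from Gromov's Frobenius theorem. As in \cite{Gromov,DAmbra}, we apply them to a maximal connected abelian subgroup $A$ of the automorphism group. They show that the orbits of $A$ are subanalytic, and hence of finite inner diameter.

The new step is a substitute for the invariant volume, developed in Section~\ref{sec:det}. The connection induced on the determinant bundle has a moment map $h$ for the maximal torus $T$ of $A$. Integration of the connection form along an orbit computes the Jacobians of the elements of $A$. Since the inner diameter is finite, this gives an alternative (Proposition~\ref{prop:alternative}): either $A$ and $T$ have the same orbits, or $h$ satisfies a strong non-vanishing condition. On a sphere, the condition makes one component of $h$ a non-zero constant. The connection form $\gamma$ then produces a non-zero invariant top form $\gamma\wedge(\dd\gamma)^m$, which brings us back to the first case.

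That first case is treated in Section~\ref{sec:toral}, by an argument in the spirit of \cite{DAmbra}. For volume-preserving groups it is the only case, by Gromov's theorem, and we do not claim compactness on spheres as new for such groups. In Section~\ref{sec:metrics} we refine the analysis for metrics and answer the second question (Theorem~\ref{thm:metrics}). A non-compact isometry group occurs in signature $(p,q)$ exactly when $p,q\ge2$ and $p+q\ge9$.

Analyticity is used throughout, and we prove no compactness statement for structures that are only smooth.

\section{Automorphism groups of analytic structures}\label{sec:groups}

In Sections~\ref{sec:groups}--\ref{sec:toral}, $M$ is a closed, connected and simply connected real-analytic manifold of dimension $n$. We use freely that analytic manifolds embed analytically in Euclidean spaces, and that smooth maps and sections can be approximated by analytic ones \cite{Grauert}. Norms and distances refer to an auxiliary Riemannian metric. The material in this section is essentially due to Gromov, and we derive it in the form needed later.

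\subsection{Killing fields}
By a \emph{structure} we mean a tuple $\sigma=(\nabla,\tau_1,\dots,\tau_s)$, $s\ge0$, where $\nabla$ is an analytic affine connection, possibly with torsion, and the $\tau_i$ are analytic tensor fields. A \emph{Killing field} is a vector field whose local flow preserves $\sigma$.

Let $P\to M$ be the frame bundle. The automorphism group $G$ of $\sigma$ is a Lie group, and for each $u\in P$ the orbit map $G\to P$ is a closed embedding \cite[Chapter~II, \S1]{Kobayashi}. Its Lie algebra $\fg$ consists of the global Killing fields. Killing fields are analytic, $G$ acts analytically, and a Killing field with zero $1$-jet at a point is zero.

\begin{thm}[Extension theorem]\label{thm:extension}
Every Killing field defined on a connected open subset of $M$ extends to an element of $\fg$.
\end{thm}

This goes back to Nomizu \cite{Nomizu} and Amores \cite{Amores}. It follows from \cite[Theorem~3.8, Propositions~8.2 and~8.5]{HJP}, applied to the geodesic spray of $\nabla$. Indeed, the extension given there is analytic, so the Lie derivatives of $\nabla$ and of the $\tau_i$ vanish everywhere once they vanish on an open set.

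Let $\kappa_r:P\to V_r$ record the components, in a given frame, of the torsion, the curvature, the $\tau_i$, and their covariant derivatives up to order $r$. This map is analytic, and equivariant for a rational representation of $\mathrm{GL}(n,\R)$ on the vector space $V_r$.

\begin{thm}[Gromov's Frobenius theorem]\label{thm:frobenius}
There is $r$ such that, for every $u\in P$, the kernel of $(\dd\kappa_r)_u$ is the set of values at $u$ of the natural lifts of local Killing fields.
\end{thm}

See \cite[\S\S1.6--1.7]{Gromov}, and \cite{Melnick,Pecastaing} for treatments in terms of Cartan connections.

\subsection{The orbits}
\begin{prop}\label{prop:orbits}
The group $G$ has finitely many components. Let $G^0$ be its identity component, let $x\in M$, and put $O=G^0x$. Then:
\begin{enumerate}
\item[(a)] the stabilizer $G^0_x$ has finitely many components;
\item[(b)] $O$ is an embedded submanifold, diffeomorphic to $G^0/G^0_x$;
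\item[(c)] any two points of $O$ are joined by a piecewise $C^1$ path in $O$ whose length is bounded independently of the two points.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa=\kappa_r$ be as in Theorem~\ref{thm:frobenius}, let $u\in P_x$, and put $S=\kappa^{-1}(\kappa(u))$. By Theorems~\ref{thm:extension} and~\ref{thm:frobenius}, the kernel of $\dd\kappa$ has dimension $\dim G$ everywhere. So $S$ is a $G$-invariant submanifold of dimension $\dim G$, and its components are $G^0$-orbits.

Cover $M$ by finitely many closed coordinate cubes. Over each cube, $\kappa$ is analytic in the base point and rational in the frame. The part of $S$ over the cube is therefore definable in the o-minimal structure $\R_{\mathrm{an}}$. It has finitely many components, and their projections to $M$ are subanalytic \cite{DM}. Hence $S$ has finitely many components, and $O$ is subanalytic. Since $G$ acts freely on $S$, the group $G/G^0$ is finite.

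The group $G^0_x$ is homeomorphic to $G^0u\cap P_x$, which is open and closed in the real algebraic set $S\cap P_x$. This gives (a).

A non-empty subanalytic set has an interior point relative to its closure. By homogeneity $O$ is locally closed, and a locally closed orbit is embedded. This gives (b).

By \cite{Kurdyka}, a bounded subanalytic set is a finite union of subsets in each of which any two points $y,z$ are joined by a path of length at most $C|y-z|$. Choose one point in each of these subsets of $O$, and join the chosen points by smooth paths in the connected manifold $O$. This gives (c).
\end{proof}

\subsection{Maximal abelian subgroups}\label{sub:abelian}
From now until the end of Section~\ref{sec:toral}, \emph{we assume that $G$ is not compact}. Then $G^0$ is not compact, so it contains a closed subgroup isomorphic to $\R$. Let $\fa\subset\fg$ be a maximal abelian subalgebra containing the generator of that subgroup.

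Adjoin a basis of $\fa$ to the tensors of $\sigma$. The Killing algebra of the new structure is the centralizer of $\fa$ in $\fg$, which is $\fa$. So the connected group $A$ with Lie algebra $\fa$ is closed and non-compact, and Proposition~\ref{prop:orbits} applies to its orbits and stabilizers.

Let $T\subset A$ be the maximal torus, possibly trivial, and let $\ft\subsetneq\fa$ be its Lie algebra. Then $A/T$ is a vector group. We take the auxiliary metric to be analytic and $T$-invariant, and we let $\mu$ be its volume form. For an orientation-preserving diffeomorphism $\psi$, define $J_\psi$ by $\psi^*\mu=e^{J_\psi}\mu$. Then
\begin{equation}\label{eq:cocycle}
J_{ab}(x)=J_a(bx)+J_b(x),\qquad a,b\in A.
\end{equation}

The action of $T$ is effective, hence locally free on a dense open set $M_0$. It has finitely many isotropy algebras, and rational subspaces are dense in each Grassmannian of $\ft$. Consequently:

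\begin{rem}\label{rem:subtorus}
If all $T$-orbits have dimension at least $d$, then some $d$-dimensional subtorus of $T$ acts locally freely on $M$.
\end{rem}

\begin{defi}
We say that $A$ has \emph{toral orbits} if $Ax=Tx$ for all $x\in M$.
\end{defi}

\begin{lemma}\label{lem:recurrence}
Each of the following conditions implies that $A$ has toral orbits:
\begin{enumerate}
\item[(i)] $A$ preserves a finite measure equivalent to $\mu$;
\item[(ii)] there is a set $Z$ of positive measure such that $\sum_{k\in\Z}e^{J_{a^k}(x)}=\infty$ for all $x\in Z$ and $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $x$ recurrent for $a$ if every neighborhood of $x$ contains $a^kx$ for some $k\ne0$. Under (i), almost every point is recurrent for $a$, by Poincar\'e's theorem. In this case put $Z=M$.

Under (ii), note that the non-recurrent points are covered by countably many sets
\[
W=\{x\in V: a^kx\notin V\text{ for all }k\neq0\},\qquad V\text{ open}.
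\]
The sets $a^kW$ are pairwise disjoint, so $\int_W\sum_ke^{J_{a^k}}\mu\le\int_M\mu$. Hence $W\cap Z$ has measure zero, and almost every point of $Z$ is recurrent for $a$.

Let $x$ be recurrent for $\exp Y$, where $Y\in\fa$. By Proposition~\ref{prop:orbits}(b), there are integers $k_i\ne0$ with $\exp(k_iY)\to e$ in $A/A_x$. By Proposition~\ref{prop:orbits}(a), the quotient $A/TA_x$ is a vector group. Therefore $Y\in\ft+\fa_x$.

Let $X_1,\dots,X_k$ be a basis of $\ft$. We have shown that the analytic multivector field $Y\wedge X_1\wedge\dots\wedge X_k$ vanishes on a set of positive measure, so it vanishes identically. Thus $Y$ is tangent to the $T$-orbits in $M_0$, and by continuity it annihilates all smooth $T$-invariant functions on $M$. These functions separate the $T$-orbits. Since $Y$ is arbitrary, the lemma follows.
\end{proof}

\section{Invariant connections on the determinant bundle}\label{sec:det}

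We now study the case in which the orbits of $A$ are not toral.

\subsection{Compatible forms and their moment maps}
A connection $D$ on the line bundle $\Lambda^nT^*M$ is described by the $1$-form $\gamma$ with $D\mu=\gamma\otimes\mu$. Its pull-back by an orientation-preserving diffeomorphism $\psi$ is described by $\psi^*\gamma-\dd J_\psi$.

\begin{defi}
An analytic $1$-form $\gamma$ is \emph{compatible} if it describes an $A$-invariant connection, that is, if
\begin{equation}\label{eq:compatible}
a^*\gamma=\gamma+\dd J_a\qquad\text{for all }a\in A.
\end{equation}
\end{defi}

The connection $\nabla$ induces a compatible form. If $\gamma$ is compatible, then $\gamma$ is $T$-invariant and $\dd\gamma$ is $A$-invariant. The difference of two compatible forms is $A$-invariant.

With divergences taken relative to $\mu$, define analytic maps $\delta_\gamma:M\to\fa^*$ and $h_\gamma:M\to\ft^*$ by
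\[
\langle\delta_\gamma,Y\rangle=\gamma(Y)-\dv Y\quad(Y\in\fa),\qquad
\langle h_\gamma,X\rangle=\gamma(X)\quad(X\in\ft).
\]
Since $T$ preserves $\mu$, the covector $h_\gamma(x)$ is the restriction of $\delta_\gamma(x)$ to $\ft$. Differentiating \eqref{eq:compatible} gives $\mathcal L_Y\gamma=\dd(\dv Y)$, and hence
\begin{equation}\label{eq:moment}
\dd\langle\delta_\gamma,Y\rangle=-\iota_Y\dd\gamma.
\end{equation}
The map $\delta_\gamma$ is $A$-invariant, because for $Y,Y'\in\fa$
\[
Y'\langle\delta_\gamma,Y\rangle=Y(\dv Y')-Y'(\dv Y)=\dv[Y,Y']=0.
\]

\begin{defi}
For $x\in M$, let $L_x\subset\ft^*$ be the subspace spanned by
\begin{equation}\label{eq:generators}
h_\gamma(x)-h_{\gamma'}(x)\qquad\text{and}\qquad(\dd h_\gamma)_x(v),
\end{equation}
where $\gamma,\gamma'$ range over the compatible forms and $v$ ranges over $T_xM$.
\end{defi}

Choose a point at which $\dim L_x$ takes its maximal value $d$. Choose also a finite set $\Gamma$ of compatible forms for which the vectors \eqref{eq:generators} span $L_x$ at that point. By analyticity, the vectors coming from $\Gamma$ span a space of dimension $d$, and hence span $L_x$, for all $x$ in an open set $U$ of full measure.

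\begin{rem}\label{rem:continuation}
Let $\lambda:M\to\ft^*$ be analytic. If $\lambda(x)\in L_x$ on a non-empty open set, then $\lambda(x)\in L_x$ for all $x\in U$. Indeed, $\lambda(x)$ and the vectors coming from $\Gamma$ span a space of dimension at most $d$ on that open set, hence everywhere.
\end{rem}

From now on we fix a compatible form $\gamma$, and we write $\delta=\delta_\gamma$ and $h=h_\gamma$.

\subsection{Covectors bounded along an orbit}
\begin{defi}
A covector $\xi\in\fa^*$ is \emph{bounded along $Ax$} if there is $C$ such that $|\xi(Y)|\le C|Y_y|$ for all $Y\in\fa$ and all $y\in Ax$.
\end{defi}

\begin{lemma}\label{lem:bounded}
For almost every $x$, each element of $L_x$ is the restriction to $\ft$ of a covector bounded along $Ax$.
\end{lemma}

\begin{proof}
The covectors bounded along $Ax$ form a vector space. It therefore suffices to treat the vectors \eqref{eq:generators} that come from the finite set $\Gamma$.

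Let $\gamma_1,\gamma_2\in\Gamma$. The form $\beta=\gamma_1-\gamma_2$ is $A$-invariant, so $\xi(Y)=\beta(Y_y)$ does not depend on $y\in Ax$. This covector is bounded along $Ax$, with $C=\max|\beta|$, and it restricts to $h_{\gamma_1}(x)-h_{\gamma_2}(x)$.

Next put $\delta_1=\delta_{\gamma_1}$, and let $\rho$ be its maximal rank. We may assume that $\rho>0$. The set $K$ where the rank is smaller than $\rho$ has measure zero, by analyticity. By Sard's theorem \cite[3.4.3]{Federer}, $\delta_1(K)$ has zero $\rho$-dimensional Hausdorff measure. Off $K$, the map $\delta_1$ is locally a submersion onto a $\rho$-dimensional submanifold. Hence $\delta_1(x)\notin\delta_1(K)$ for almost every $x$.

Fix such a point $x$. The fiber of $\delta_1$ through $x$ is compact and contains $Ax$, and $\dd\delta_1$ has rank $\rho$ at each of its points. So the least non-zero singular value of $\dd\delta_1$ has a positive lower bound on $Ax$. Let $\xi=(\dd\delta_1)_x(v)$. By $A$-invariance, $\im(\dd\delta_1)_y=\im(\dd\delta_1)_x$ for every $y\in Ax$. Thus $\xi=(\dd\delta_1)_y(w_y)$, with $|w_y|$ bounded independently of $y$. By \eqref{eq:moment},
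\[
|\xi(Y)|=|\dd\gamma_1(Y_y,w_y)|\le C|Y_y|.
\]
So $\xi$ is bounded along $Ax$, and it restricts to $(\dd h_{\gamma_1})_x(v)$.
\end{proof}

\begin{lemma}\label{lem:jacobian}
Suppose that $h(x)$ is the restriction of a covector $\xi$ bounded along $Ax$. Then there is a homomorphism $\ell:A\to\R$ such that the function $a\mapsto J_a(x)+\ell(a)$ is bounded on $A$.
\end{lemma}

\begin{proof}
The covector $\delta(x)-\xi$ vanishes on $\ft$, so it is the differential of a homomorphism $\ell:A\to\R$. Put $u(a)=J_a(x)+\ell(a)$. By \eqref{eq:cocycle} and the invariance of $\delta$,
\[
\dd u_a(Y)=(\dv Y)(ax)+\langle\delta(ax),Y\rangle-\xi(Y)=\gamma(Y_{ax})-\xi(Y).
\]
Hence there is $C$ such that
\begin{equation}\label{eq:du}
|\dd u_a(Y)|\le C|Y_{ax}|\qquad\text{for all }a\in A,\ Y\in\fa.
\end{equation}
For $b\in A_x$ we have $u(ab)=u(a)+u(b)$. In particular, $u$ restricts to a homomorphism $A_x\to\R$. Its differential is zero by \eqref{eq:du}, and $A_x$ has finitely many components, so this homomorphism is trivial.

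Therefore $u$ descends to a smooth function on the orbit $Ax$. Its gradient is bounded by \eqref{eq:du}, and Proposition~\ref{prop:orbits}(c) shows that the function is bounded.
\end{proof}

\begin{prop}\label{prop:alternative}
Either $A$ has toral orbits, or $h(x)\notin L_x$ for almost every $x\in M$.
\end{prop}

\begin{proof}
Suppose that $h(x)\in L_x$ on a set of positive measure. By Lemmas~\ref{lem:bounded} and~\ref{lem:jacobian}, at almost every point $x$ of this set we have
\[
J_{a^k}(x)\ge-k\,\ell(a)-C\qquad(a\in A,\ k\in\Z),
\]
where $\ell$ and $C$ depend on $x$. The right-hand side is bounded below either for all $k\ge0$ or for all $k\le0$. So condition (ii) of Lemma~\ref{lem:recurrence} holds.
\end{proof}

\subsection{Fixed sets of subtori}
Proposition~\ref{prop:alternative} concerns generic points. To reach the singular orbits of $T$ we use flows that commute with $A$. These flows need not preserve $\nabla$.

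\begin{lemma}\label{lem:attract}
Let $T'\subset T$ be a subtorus, and let $F$ be a component of $\Fix(T')$. There are a neighborhood $W$ of $F$, a map $p:W\to F$ and a constant $C$ such that, for all $x\in W$,
\[
\dist(x,p(x))\le C\dist(x,F),\qquad L_{p(x)}\subset L_x,\qquad h(p(x))-h(x)\in L_x.
\]
\end{lemma}

\begin{proof}
If $T'$ is trivial, take $p$ to be the identity. Otherwise, let $X$ generate a dense subgroup of $T'$, and put $E=\nabla_XX$. This vector field is analytic and $A$-invariant, so its flow $\psi_s$ consists of analytic diffeomorphisms commuting with $A$.

At a point of $F$, the linear part $N$ of $X$ is skew-symmetric for the auxiliary metric, and its kernel is the tangent space of $F$. The field $E$ vanishes on $F$ and has linear part $N^2$, which is negative definite on the normal space. Put $r=\dist(\cdot,F)$. On a small tubular neighborhood $W$ we then have
\[
E(r^2)\le-cr^2,\qquad|E|\le C'r,
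\]
with $c>0$. So for $x\in W$ the limit $p(x)=\lim_{s\to+\infty}\psi_s(x)$ exists, lies in $F$, and satisfies the first inequality.

Let $\psi=\psi_s$. Pull-back by $\psi$ permutes the $A$-invariant analytic connections on $\Lambda^nT^*M$. In other words, $\gamma'\mapsto\psi^*\gamma'-\dd J_\psi$ permutes the compatible forms. Since $J_\psi$ is $T$-invariant, this operation replaces $h_{\gamma'}$ by $h_{\gamma'}\circ\psi$. It follows that
\[
L_{\psi(x)}=L_x,\qquad h(\psi(x))-h(x)\in L_x.
\]
Now let $s\to+\infty$. Each generator \eqref{eq:generators} of $L_{p(x)}$ is a limit of generators of $L_{\psi_s(x)}=L_x$, and the remaining assertions follow.
\end{proof}

\begin{prop}\label{prop:fixed}
Suppose that $A$ does not have toral orbits. Then:
\begin{enumerate}
\item[(a)] $T$ has no fixed point;
\item[(b)] if $T'\subset T$ is a subtorus of codimension one and $F$ is a component of $\Fix(T')$, then $h$ takes a constant value $c_F\ne0$ on $F$, which spans the annihilator of $\ft'$;
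\item[(c)] for each such $F$, we have $h(x)-c_F\in L_x$ for all $x\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T'$ be any subtorus, and let $F$ be a component of its fixed set. If $x\in W$ and $h(x)\notin L_x$, then $h(p(x))\notin L_{p(x)}$, by Lemma~\ref{lem:attract}. Such points $x$ are dense in $W$ by Proposition~\ref{prop:alternative}. So $h(y)\notin L_y$ for all $y$ in a dense subset of $F$.

On $F$, the map $h$ takes values in the annihilator $\ft'^\perp\subset\ft^*$. If $T'=T$, this annihilator is zero, which is a contradiction. This proves (a).

If $T'$ has codimension one, then $\ft'^\perp$ is a line. At the points $y$ just found it is spanned by $h(y)$, so it meets $L_y$ trivially. The image of $\dd(h|_F)_y$ lies in $\ft'^\perp\cap L_y$, and is therefore zero. This proves (b).

Finally, Lemma~\ref{lem:attract} gives $h(x)-c_F\in L_x$ on $W$, and (c) follows from Remark~\ref{rem:continuation}.
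\end{proof}

\section{Groups with toral orbits}\label{sec:toral}

Assume now that $A$ has toral orbits, and fix $Y\in\fa\setminus\ft$. By Lemma~\ref{lem:division} in the appendix, there is a $T$-invariant analytic map $f:M\to\ft$ such that
\[
Y_x=\big(f(x)\big)_x\qquad\text{for all }x\in M.
\]
The Killing field $Y-f(x)$ vanishes at $x$. Its linear part there is the endomorphism
\begin{equation}\label{eq:B}
B_x:T_xM\to T_xM,\qquad B_xv=\big(\dd f_x(v)\big)_x.
\end{equation}
Since $Y\notin\ft$, this Killing field is not zero. Hence $B_x\ne0$ for every $x\in M$.

\begin{prop}\label{prop:toral}
If $\rk B_x\ge d\ge1$ for all $x\in M$, then every $T$-orbit has dimension at least $d+1$. In particular, every $T$-orbit has dimension at least two.
\end{prop}

\begin{proof}
Let $T'$ be the identity component of the stabilizer of $x$ in $T$, and let $F$ be the component of $\Fix(T')$ through $x$. Let $\bar f:M\to\ft/\ft'$ be the projection of $f$.

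For $y\in F$, the map $B_y$ factors through $\dd\bar f_y$, because the elements of $\ft'$ vanish at $y$. Moreover, $\dd\bar f_y$ is $T'$-invariant, so it vanishes on the normal space of $F$. Therefore
\[
d\le\rk B_y\le\rk\dd(\bar f|_F)_y.
\]
In particular $\ft/\ft'\ne0$. Choose a non-zero linear form on $\ft/\ft'$, and let $y$ be a maximum point of its composition with $\bar f|_F$. Then $\dd(\bar f|_F)_y$ is not surjective. Hence $d<\dim\ft/\ft'=\dim Tx$.
\end{proof}

\section{Affine connections}\label{sec:affine}

We write $\Aff(M,\nabla)$ for the group of diffeomorphisms of $M$ that preserve $\nabla$.

\subsection{The compactness theorem}
We need the following classical facts \cite[Chapters~IV and~XIII]{Borel}. Let a torus $T$ act smoothly on a rational homology $n$-sphere. The fixed set of each subtorus $T'$ is a rational homology sphere. Denote its dimension by $n(T')$, with the value $-1$ for the empty set. Then \emph{Borel's formula} holds:
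\begin{equation}\label{eq:borel}
n-n(T)=\sum_{T'}\big(n(T')-n(T)\big),
\end{equation}
where the sum runs over the subtori of codimension one.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected analytic manifold with finite fundamental group, and let $\nabla$ be an analytic affine connection on $M$. If $\Aff(M,\nabla)$ is not compact, then the universal cover $\widetilde M$ has the following properties:
\begin{enumerate}
\item[(a)] it admits a locally free circle action by affine transformations;
\item[(b)] it is not a rational homology sphere.
\end{enumerate}
\end{thm}

\begin{proof}
The group $\Aff(M,\nabla)$ is a quotient of a closed subgroup of $\Aff(\widetilde M,\nabla)$, namely the normalizer of the deck group. So we may assume that $M$ is simply connected. Let $A$ and $T$ be as in Subsection~\ref{sub:abelian}.

By Propositions~\ref{prop:fixed}(a) and~\ref{prop:toral}, $T$ has no fixed point, whether or not the orbits of $A$ are toral. Remark~\ref{rem:subtorus} gives (a).

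For (b), suppose that $M$ is a rational homology sphere. By (a) its Euler characteristic is zero, so $n=2m+1$. Since $n(T)=-1$, formula \eqref{eq:borel} shows that some subtorus of codimension one has a fixed point. Thus $T$ has an orbit of dimension one, and by Proposition~\ref{prop:toral} \emph{the orbits of $A$ are not toral}. We contradict this in three steps.
\smallskip

\emph{Step 1: the vectors $c_F$ of Proposition~\ref{prop:fixed} span $\ft^*$.}
Consider the subtori of codimension one with non-empty fixed set, and let $T''$ be the identity component of their intersection. The rational homology sphere $\Fix(T'')$ contains all their fixed sets. So the right-hand side of \eqref{eq:borel} is the same for the action of $T$ on $\Fix(T'')$ as for its action on $M$. It follows that $\Fix(T'')$ has dimension $n$, so $T''$ is trivial. Hence the annihilators of the Lie algebras of these subtori span $\ft^*$. By Proposition~\ref{prop:fixed}(b), these annihilators are the lines $\R c_F$.
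\smallskip

\emph{Step 2: there is $X\in\ft$ with $\gamma(X)\equiv1$.}
By Proposition~\ref{prop:alternative}, almost every $x\in U$ satisfies $h(x)\notin L_x$. For such a point, choose $X\in\ft$ that annihilates $L_x$ and satisfies $\langle h(x),X\rangle=1$. Proposition~\ref{prop:fixed}(c) gives $\langle c_F,X\rangle=1$ for all $F$. By Step~1 these equations determine $X$, so $X$ does not depend on $x$. Thus $\gamma(X)=1$ almost everywhere, and by continuity everywhere.
\smallskip

\emph{Step 3: the form $\nu=\gamma\wedge(\dd\gamma)^m$ is $A$-invariant and not identically zero.}
By \eqref{eq:moment} and Step~2, $\iota_X\dd\gamma=0$. So $\iota_X\nu=(\dd\gamma)^m$, which is $A$-invariant. The field $X$ is $A$-invariant and has no zeros, and a top form is determined by its contraction with such a field. Hence $\nu$ is $A$-invariant.

Choose $X'\in\ft$ that generates a circle and is so close to $X$ that $\gamma(X')>0$ on $M$. This circle acts locally freely, and $\theta=\gamma/\gamma(X')$ is a connection form for the action. Let $e=[\dd\theta]\in H^2(M/S^1;\R)$. In the Gysin sequence
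\[
H^{j+1}(M;\R)\longrightarrow H^j(M/S^1;\R)\xrightarrow{\ e\ }H^{j+2}(M/S^1;\R),
\]
the first group vanishes for $0\le j\le2m-2$. So $e^m\ne0$, and the form $(\dd\theta)^m=\iota_{X'}\big(\theta\wedge(\dd\theta)^m\big)$ is not identically zero. Since
\[
\theta\wedge(\dd\theta)^m=\gamma(X')^{-m-1}\nu,
\]
the same is true of $\nu$.
\smallskip

The form $\nu$ is analytic, so it is non-zero almost everywhere. Thus $|\nu|$ is a finite $A$-invariant measure equivalent to $\mu$. By Lemma~\ref{lem:recurrence}, $A$ has toral orbits, which is the required contradiction.
\end{proof}

\subsection{Connections with non-compact affine group}
The actions below are of a standard kind: they are induced from a flow through a parabolic subgroup. For $N=S^1$ they are the usual actions on Hopf manifolds. What matters here is that they preserve a connection also when $N$ is simply connected.

\begin{prop}\label{prop:example}
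Let $N$ be a closed connected analytic Riemannian manifold with a nowhere vanishing Killing field, and let $k\ge1$. Then $S^k\times N$ has an analytic torsion-free connection that is invariant under an action of $\mathrm{SL}(k+1,\R)$ covering the projective action on $S^k$. Its affine group is not compact.
\end{prop}

\begin{proof}
Let $V$ be the Killing field and $\varphi_t$ its flow. On $\widehat M=(\R^{k+1}\setminus\{0\})\times N$ let $\R$ act by
\[
t\cdot(x,y)=(e^tx,\varphi_t(y)).
\]
This action defines a principal $\R$-bundle $\pi:\widehat M\to S^k\times N$. The pull-back of $\langle V,\cdot\rangle/|V|^2$ from $N$ is a principal connection form. The product $\widehat\nabla$ of the flat connection and the Levi-Civita connection of $N$ is $\R$-invariant. Denoting horizontal lifts by a superscript $H$, put
\[
\nabla_ZZ'=\pi_*\big(\widehat\nabla_{Z^H}Z'^H\big).
\]
This is an analytic connection. It is torsion-free because $\pi_*[Z^H,Z'^H]=[Z,Z']$.

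The linear action of $\mathrm{SL}(k+1,\R)$ on the first factor of $\widehat M$ commutes with the action of $\R$. It preserves $\widehat\nabla$ and the principal connection. So it descends to an action preserving $\nabla$. The differentials of its elements are unbounded on $S^k$, hence also on $S^k\times N$. Therefore the affine group is not compact.
\end{proof}

\subsection{Applications}
\begin{cor}\label{cor:applications}
In the analytic category, the following statements hold.
\begin{enumerate}
\item[(i)] Every affine connection on $S^n$, $n\ge2$, has a compact affine group. So does every affine connection on a closed manifold with finite fundamental group and non-zero Euler characteristic.
\item[(ii)] A product $S^{n_1}\times\dots\times S^{n_r}$, with all $n_i\ge2$, has a connection with non-compact affine group if and only if $r\ge2$ and some $n_i$ is odd.
\item[(iii)] A closed $n$-manifold with finite fundamental group and a connection with non-compact affine group exists if and only if $n\ge5$. It can then be chosen simply connected.
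\end{enumerate}
\end{cor}

\begin{proof}
A locally free circle action forces the Euler characteristic to vanish, so (i) follows from Theorem~\ref{thm:main}. This also gives the necessity of the condition in (ii). For its sufficiency, write the product as $S^k\times N$, where $N$ contains an odd-dimensional factor. Then apply Proposition~\ref{prop:example} to the Hopf field of that factor.

A closed simply connected manifold of dimension two or four has positive Euler characteristic, and one of dimension three is a homology sphere. By Theorem~\ref{thm:main} there are no examples with $n\le4$. For $n\ge5$, take $S^{n-3}\times S^3$.
\end{proof}

\section{Pseudo-Riemannian metrics}\label{sec:metrics}

\subsection{The lower bound on the dimension}
\begin{prop}\label{prop:lower}
Let $(M,g)$ be a closed connected analytic pseudo-Riemannian manifold of signature $(p,q)$, with finite fundamental group. If $\Iso(M,g)$ is not compact, then $p,q\ge2$ and $p+q\ge9$.
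\end{prop}

The inequalities $p,q\ge2$ are D'Ambra's theorem, together with the Riemannian case. They come out of the proof along the way.

\begin{proof}
As before, we may assume that $M$ is simply connected. Apply Section~\ref{sec:groups} to $\sigma=(\nabla,g)$, where $\nabla$ is the Levi-Civita connection. The volume of $g$ is invariant, so $A$ has toral orbits by Lemma~\ref{lem:recurrence}. Let $f$ and $B$ be as in Section~\ref{sec:toral}.

The endomorphism $B_x$ is the linear part of a Killing field at a zero. So it is skew-symmetric for $g$ and has even rank. By \eqref{eq:B} and the $T$-invariance of $f$,
\begin{equation}\label{eq:chain}
\im B_x\subset T_x(Tx)\subset\ker\dd f_x\subset\ker B_x=(\im B_x)^\perp.
\end{equation}
Since $B_x\ne0$, its image is a totally null subspace of dimension at least two. Hence $p,q\ge2$. By Proposition~\ref{prop:toral} and Remark~\ref{rem:subtorus}, some three-dimensional subtorus $T^3\subset T$ acts locally freely on $M$.

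Suppose that $n=p+q\le8$, and let $r$ be the maximal rank of $f$. On a dense open subset of $M_0$ we have $\rk B_x=r$. By \eqref{eq:chain}, $2r\le n$. So either $r=2$, or $r=4$ and $n=8$.
\smallskip

\emph{Case $r=2$.}
We have $\rk\dd f_x\ge\rk B_x\ge2$ everywhere, so $f$ has constant rank two. The components of its fibers form a foliation with compact leaves. The holonomy is trivial, because $f$ is injective on small transversals. By Reeb stability, the leaves are the fibers of a bundle $M\to\Sigma$ over a closed surface.

Since $M$ is simply connected, $\Sigma=S^2$. The fiber $L$ is then orientable, and $\pi_1(L)$ is a quotient of $\pi_2(S^2)=\Z$. In particular $b_1(L)\le1$.

The torus $T^3$ preserves $L$, and $Q=L/T^3$ is a closed connected orientable orbifold of dimension $n-5\le3$. With real coefficients there is an exact sequence
\[
0\longrightarrow H^1(Q)\longrightarrow H^1(L)\longrightarrow H^1(T^3)\longrightarrow H^2(Q).
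\]
It gives
\[
b_2(Q)\ge3-b_1(L)+b_1(Q)\ge b_1(Q)+2.
\]
But Poincar\'e duality gives $b_2(Q)=b_1(Q)$ if $\dim Q=3$, and $b_2(Q)\le1$ if $\dim Q\le2$. This is a contradiction.
\smallskip

\emph{Case $r=4$, $n=8$.}
On a dense open subset of $M_0$, all the spaces in \eqref{eq:chain} coincide. So $\dim T=4$, and $g(X,X')\equiv0$ on $M$ for all $X,X'\in\ft$.

Suppose that $X\in\ft$ vanishes at some point, with linear part $N$ there. From $g(X,X)\equiv0$ we get $g(Nv,Nv)=0$ for all $v$, and hence $N^2=0$. As $T$ is compact, $N$ is semisimple. So $N=0$ and $X=0$. Thus $T$ acts locally freely.

Let $X_1,\dots,X_4$ be a basis of $\ft$. The forms $g(X_i,\cdot)$ are $T$-invariant and pointwise independent, and they vanish on the orbits. An element of a stabilizer $T_x$ therefore acts trivially on $T_x(Tx)$ and on $T_xM/T_x(Tx)$. It has finite order, so it acts trivially on $T_xM$ and is the identity. Hence $T$ acts freely.

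The quotient $M/T$ is then a closed simply connected four-manifold, on which the forms $g(X_i,\cdot)$ define a global coframe. This is impossible, since its Euler characteristic is $2+b_2>0$.
\end{proof}

\subsection{Examples in the remaining signatures}
The next construction is modeled on D'Ambra's example \cite{DAmbra}.

\begin{prop}\label{prop:metrics}
Let $p,q\ge2$ and $n=p+q\ge9$. There is a closed simply connected analytic manifold of signature $(p,q)$ with non-compact isometry group.
\end{prop}

\begin{proof}
Let $N$ be the connected sum of two copies of $S^2\times S^{n-7}$, with an analytic structure. It is simply connected and stably parallelizable, and $H_2(N;\Z)$ is free of rank at least two.

Choose a principal $\R^3/\Z^3$-bundle $M\to S^2\times N$ whose boundary map $\pi_2(S^2\times N)\to\Z^3$ is onto. Then $M$ is simply connected and has dimension $n$. We realize the bundle as the pull-back of three Hopf bundles by an analytic map to a product of complex projective spaces. This provides an analytic structure and an analytic connection form $\theta$ with values in $\R^3$.

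Let $f:M\to S^2\subset\R^3$ and $\pi:M\to N$ be the projections. The bundle $\R\oplus TN$ is trivial; let $e_1,\dots,e_{n-4}$ be an analytic coframe for it. Define $1$-forms on $M$ by
\[
\eta_i(v)=e_i\big(\langle f,\theta(v)\rangle,\dd\pi(v)\big).
\]
For signs $\varepsilon_i=\pm1$, put
\[
g(v,w)=\det\big(f,\dd f(v),\theta(w)\big)+\det\big(f,\dd f(w),\theta(v)\big)+\sum_{i=1}^{n-4}\varepsilon_i\,\eta_i(v)\eta_i(w).
\]
The map $(\dd f,\theta,\dd\pi)$ identifies $TM$ with $f^\perp\oplus(f^\perp\oplus\R f)\oplus TN$. The first two terms of $g$ pair the two copies of $f^\perp$ non-degenerately, with signature $(2,2)$. The last sum is non-degenerate on $\R f\oplus TN$. So $g$ is an analytic metric, and it has signature $(p,q)$ for a suitable choice of the signs.

Consider the flow $\varphi_t(x)=\exp(tf(x))\cdot x$. It preserves $f$ and $\pi$, and
\[
\varphi_t^*\theta=\theta+t\,\dd f.
\]
Since $\langle f,\dd f\rangle=0$, it preserves the forms $\eta_i$. Since $\det(f,\dd f(v),\dd f(w))$ is skew-symmetric in $v$ and $w$, it also preserves the sum of the first two terms of $g$. So the $\varphi_t$ are isometries. Their differentials are unbounded, and hence $\Iso(M,g)$ is not compact.
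\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:metrics} together give the following.

\begin{thm}\label{thm:metrics}
A closed connected analytic pseudo-Riemannian manifold of signature $(p,q)$, with finite fundamental group and non-compact isometry group, exists if and only if $p,q\ge2$ and $p+q\ge9$. It can then be chosen simply connected.\qed
\end{thm}

\appendix
\section{Analytic fields tangent to the orbits of a torus}

\begin{lemma}\label{lem:division}
Let a torus $T$ act effectively and analytically on a closed connected manifold $M$. Let $Y$ be a $T$-invariant analytic vector field tangent to the orbits. Then there is a $T$-invariant analytic map $f:M\to\ft$ such that $Y_x=(f(x))_x$ for all $x\in M$.
\end{lemma}

\begin{proof}
On the dense open set $M_0$ where the action is locally free, $f$ exists and is unique, analytic and $T$-invariant. It suffices to extend it analytically near an arbitrary point $x$.

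Write $\ft=\ft_x\oplus\mathfrak c$, and accordingly $f=f'+f''$. Let $S$ be the normal space to $Tx$ at $x$, for a $T$-invariant analytic Riemannian metric. The map
\[
\mathfrak c\times S\ni(\xi,s)\longmapsto\exp(\xi)\cdot\mathrm{Exp}_x(s)
\]
gives analytic coordinates near $x$. In these coordinates $\mathfrak c$ acts by translations of the first factor, and $\ft_x$ acts linearly on $S$. The $\mathfrak c$-component of $Y$ is $f''$, which therefore extends analytically.

Decompose $S=S_0\oplus\mathbb C^d$, where $\ft_x$ acts trivially on $S_0$ and with weight $\alpha_j\in\ft_x^*$ on the coordinate $z_j=s_j+it_j$. The weights span $\ft_x^*$, since the action is effective. The $z_j$-component of $Y$ is $iu_jz_j$, where $u_j=\alpha_j(f')$ is real. So $u_js_j$ and $u_jt_j$ extend to analytic functions $a_j$ and $b_j$, which satisfy $t_ja_j=s_jb_j$.

It follows that $a_j$ vanishes on $\{s_j=0\}$. Hence $a_j/s_j$ is analytic, and it extends $u_j$. Since the $\alpha_j$ span $\ft_x^*$, the map $f'$ extends analytically as well.
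\end{proof}

\end{document}
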